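\documentclass{amsproc}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\cd}{codeg}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lattice polytopes with a given number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta\subset\R^n$ be a lattice polytope of dimension $n$ with $N$
vertices which is not a lattice pyramid. By taking one average over a finite
abelian group, we show that $k\Delta$ has an interior lattice point for some
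$k<3N/4$. This gives a short elementary proof of Batyrev's theorem that $n$
is bounded in terms of the degree $d$ and the normalized volume $V$ of
$\Delta$, with the linear bound $n\le 4d+3V-5$. It also gives Nill's
generalization of that theorem. A second use of the same average improves the
bound to $n\le 4d+V-3$, where neither leading coefficient can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Delta\subset\R^n$ is a polytope of dimension $n\ge1$ whose
vertices $v_1,\dots,v_N$ lie in $\Z^n$. Its \emph{normalized volume} $V$ is
$n!$ times its euclidean volume, and is a positive integer. Its
\emph{codegree} and \emph{degree} are
\[
\cd\Delta:=\min\{k\in\Z_{>0}\;:\;\Int(k\Delta)\cap\Z^n\neq\emptyset\},
\qquad d:=n+1-\cd\Delta .
\]
The sum of $n+1$ affinely independent vertices is interior to $(n+1)\Delta$,
so $d\ge0$. The number $d$ is also the degree of the $h^*$-polynomial of
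$\Delta$, but we shall not need this.

\begin{dfn}
For a lattice polytope $\Delta'\subset\R^{n-1}$ put
\[
\Pi(\Delta'):=\conv\bigl(\Delta'\times\{0\},\,(0,\dots,0,1)\bigr)\subset\R^n .
\]
We call $\Delta$ a \emph{pyramid} if an affine automorphism of $\Z^n$ maps it
onto some $\Pi(\Delta')$.
\end{dfn}

Our aim is a simple proof of the main theorem of \cite{Ba}.

\begin{theorem}[Batyrev]\label{batyrev}
If $n\ge 4d\binom{2d+V-1}{2d}$, then $\Delta$ is a pyramid.
\end{theorem}

The proof in \cite{Ba} uses the Cohen--Macaulay property and the minimal free
resolution of the semigroup algebra of $\Delta$. Nill \cite{Ni} found a
combinatorial proof, under the weaker hypothesis $n\ge(V-1)(2d+1)$; it is the
simplest earlier proof we know. He first treats simplices, by bounding the
supports of the lattice points of the fundamental parallelepiped and then
selecting such points greedily. Next he bounds the size of a circuit, and
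reaches general polytopes by induction. Both bounds are derived from Stanley's
monotonicity theorem for $h^*$-polynomials.

We treat all vertices at once and work directly from the definition of the
codegree. No Ehrhart theory, monotonicity theorem, circuit bound or reduction
to simplices is needed. The result is the following.

\begin{theorem}\label{main}
If $\Delta$ is not a pyramid, then
\begin{equation}\label{key}
\cd\Delta<\tfrac34N .
\end{equation}
Moreover, $d\ge1$ and $n\le 4d+3V-5$.
\end{theorem}

Theorem \ref{batyrev} follows, because for $d\ge1$ one has
\[
4d\binom{2d+V-1}{2d}\;\ge\;4dV\;\ge\;4d+3(V-1).
\]

The idea of the proof is that the vectors $\lambda\in(0,1]^N\cap\Q^N$ with
$\sum\lambda_i(v_i,1)\in\Z^{n+1}$ form a group under addition modulo $1$, and
each of them gives an interior lattice point of $(\sum\lambda_i)\Delta$. If
$v_i$ is not the apex of a pyramid, then $\lambda_i$ is not constant, so its
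mean over a suitable finite subgroup is at most $3/4$.

\begin{rem}
For simplices, \eqref{key} is Nill's theorem \cite[Theorem 2.1]{Ni}. For
simplices the group above and the resulting criterion for pyramids are also
known; see \cite[Lemma 2.3]{Ni} and Batyrev--Hofscheier \cite{BH}. Averaging
over a group one coordinate at a time is the classical argument behind
Plotkin's bound for codes \cite{Pl}; for a recent use of this double count
with simplices see \cite{Ts}. Nill and Padrol \cite{NP} proved an analogue of
\eqref{key} for real point configurations, with $N/2$ in place of $3N/4$. It
produces a pyramid in the affine sense, whose apex need not be at lattice
distance one from the base. What we add is the use of the group of the whole
vertex set, which handles affine dependences and lattice distances together.
None of these earlier results is used in the proof.
\end{rem}

\section{Some applications}

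Inequality \eqref{key} does not involve the volume, so it also applies when
only the number $c:=N-n-1$ is known.

\begin{coro}\label{vertices}
If $n\ge 4d+3c-1$, then $\Delta$ is a pyramid.
\end{coro}

\begin{proof}
Otherwise \eqref{key} gives $4(n+1-d)\le 3(n+1+c)-1$, that is,
$n\le 4d+3c-2$.
\end{proof}

This contains the main theorem of Nill \cite[Theorem 1.7]{Ni}, whose
hypothesis is $n\ge c(2d+1)+4d-1$. Indeed, $3c\le c(2d+1)$ for $d\ge1$, and
for $d=0$ the polytope is a pyramid by Theorem \ref{main}.

For the next statement we use two standard facts. The construction $\Pi$
preserves the normalized volume and the degree. Up to affine automorphisms of
$\Z^n$, there are only finitely many $n$-dimensional lattice polytopes of a
given volume \cite{LZ}. Write $C(V,d,n)$ for the number of these classes with
normalized volume $V$ and degree $d$.

\begin{coro}
Put $\nu:=4d+3V-3$. If $n>\nu$, then $\Delta$ is equivalent to a polytope
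obtained from a $\nu$-dimensional lattice polytope by applying $\Pi$ exactly
$n-\nu$ times. For fixed $V$ and $d$, the sequence $C(V,d,n)$ is eventually
constant.
\end{coro}

\begin{proof}
The first claim follows by applying Theorem \ref{main} repeatedly. Thus for
$n>\nu$ the construction $\Pi$ maps the classes counted by $C(V,d,n)$ onto
those counted by $C(V,d,n+1)$. A nonincreasing sequence of nonnegative
integers is eventually constant.
\end{proof}

\section{The proof}

We use the following elementary observation. If points of $\Delta$ affinely
span $\R^n$, then any linear combination of them with positive coefficients of
sum $k$ lies in $\Int(k\Delta)$. Indeed, no supporting hyperplane of $\Delta$
contains all these points.

\begin{dfn}
Consider the surjective linear map
\[
\varphi:\Q^N\to\Q^{n+1},\qquad \varphi(\lambda):=\sum_{i=1}^N\lambda_i(v_i,1).
\]
The group $L:=\varphi^{-1}(\Z^{n+1})$ contains $\Z^N$, and we put
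\[
\Lambda:=L/\Z^N\subset(\Q/\Z)^N .
\]
Every finitely generated subgroup of $\Lambda$ is finite.
\end{dfn}

\begin{prop}\label{apex}
If the $i$-th coordinate vanishes on $\Lambda$ for some $i$, then $\Delta$ is
a pyramid.
\end{prop}

\begin{proof}
By assumption $\lambda_i\in\Z$ for all $\lambda\in L$. Since $\ker\varphi$ is
a $\Q$-vector space contained in $L$, the coordinate $\lambda_i$ vanishes on
it. So $\lambda_i=\ell(\varphi(\lambda))$ for a linear form $\ell$ on
$\Q^{n+1}$, and $\ell$ is integral on $\varphi(L)=\Z^{n+1}$. The affine
function $f(x):=\ell(x,1)$ therefore has integer coefficients. It equals $1$
at $v_i$ and $0$ at all other vertices. After moving one of the other vertices
to the origin, we get $\Z^n=(\Z^n\cap\ker f)\oplus\Z v_i$. Hence $\Delta$ is a
pyramid with apex $v_i$.
\end{proof}

\begin{prop}\label{average}
Let $G\subset\Lambda$ be a nonzero finite subgroup, and let $q_i$ be the order
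of its image under the $i$-th coordinate. Then
\[
\cd\Delta<\sum_{i=1}^N\Bigl(\frac12+\frac1{2q_i}\Bigr).
\]
\end{prop}

\begin{proof}
Represent each element of $G$ by its unique lift $\lambda\in(0,1]^N$, and put
$k(\lambda):=\sum\lambda_i$. Since $\lambda\in L$, the number $k(\lambda)$ is
an integer and $\sum\lambda_iv_i$ is a lattice point. This point is interior
to $k(\lambda)\Delta$, so $\cd\Delta\le k(\lambda)$.

The $i$-th coordinate is a homomorphism $G\to\Q/\Z$. Hence $\lambda_i$ takes
each of the values $1/q_i,2/q_i,\dots,q_i/q_i$ equally often, and its mean is
$\frac12+\frac1{2q_i}$. The sum in the statement is thus the mean of $k$ over
$G$. It exceeds the minimum of $k$, because $k=N$ at the zero element and
$k<N$ elsewhere.
\end{proof}

\begin{prop}\label{count}
One has $N\le n+V$. If $N>n+1$, then $d\ge1$.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_{n+1}$ be affinely independent. The polytopes
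$\conv(v_1,\dots,v_j)$ for $n+1\le j\le N$ form a strictly increasing chain.
Their normalized volumes are therefore $N-n$ distinct integers between $1$ and
$V$.

If $N>n+1$, write $v_N=\sum_{i\le n+1}a_iv_i$ with $\sum a_i=1$. As $v_N$ is a
vertex, some $a_i$ is negative, say $a_{n+1}$. For small $\varepsilon>0$ the
right side of
\[
v_1+\dots+v_n=\varepsilon v_N-\varepsilon a_{n+1}v_{n+1}
+\sum_{i\le n}(1-\varepsilon a_i)v_i
\]
has positive coefficients of sum $n$. So $\cd\Delta\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{apex}, for each $i$ there is an element of $\Lambda$ with nonzero
$i$-th coordinate. These $N$ elements generate a finite group $G$ with all
$q_i\ge2$, and \ref{average} gives $\cd\Delta<\frac34N$.

By \ref{count} we obtain $4(n+1-d)\le 3(n+V)-1$, that is, $n\le 4d+3V-5$. If
$d$ were $0$, then \ref{count} would give $N=n+1=\cd\Delta$, contrary to
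\eqref{key}.
\end{proof}

\section{Some examples and a sharper bound}

The proof of Theorem \ref{batyrev} is complete. With a little more work, the
same average removes the factor $3$ from our bounds. As before, $c=N-n-1$.

\begin{prop}\label{sharp}
If $\Delta$ is not a pyramid, then $n\le 4d+c-2\le 4d+V-3$.
\end{prop}

\begin{proof}
Call $v_i$ \emph{isolated} if $\lambda_i=0$ for all $\lambda\in\ker\varphi$,
and let $p$ be the number of isolated vertices. For each isolated $v_i$ use
\ref{apex} to choose $\lambda^{(i)}\in L$ with $\lambda^{(i)}_i\notin\Z$.

We claim that $p<4d$. Since $d\ge1$, we may assume $p>0$. Let $S$ be an
$n$-dimensional simplex spanned by vertices of $\Delta$. Every isolated vertex
belongs to $S$, since it is not an affine combination of the other vertices.
Adding an element of $\ker\varphi$ to $\lambda^{(i)}$ does not change its
$i$-th coordinate, so we may assume that each $\lambda^{(i)}$ is supported on
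the vertices of $S$. Applying \ref{average} to $S$ and the group generated by
the $\lambda^{(i)}$, we get
\[
n+1-d=\cd\Delta\le\cd S<n+1-\frac p4 ,
\]
which proves the claim.

Now fix an integer $q\ge2$. For each vertex $v_i$ that is not isolated choose
$\lambda^{(i)}\in\ker\varphi$ with $\lambda^{(i)}_i=1/q$. The group generated
by all $N$ elements $\lambda^{(i)}$ has $q_i\ge2$ at the isolated vertices and
$q_i\ge q$ at the others. Applying \ref{average} to $\Delta$ and letting
$q\to\infty$ gives $\cd\Delta\le N/2+p/4$. Therefore
\[
4(n+1-d)\le 2(n+1+c)+4d-1 .
\]
As $n$ is an integer, $n\le 4d+c-2$. Finally, $c\le V-1$ by \ref{count}.
\end{proof}

The inequality $\cd\Delta\le N/2$ obtained here for $p=0$ also follows from
\cite{NP}. Proposition \ref{sharp} improves Nill's threshold $(V-1)(2d+1)$
whenever $V\ge3$; for $V=2$ his is the better one. Two known families show
that the coefficients in \ref{sharp} cannot be lowered.

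\begin{exa}
For $n\ge2$ let $\Delta$ be the product of $[0,1]$ and a unimodular simplex of
dimension $n-1$. Every facet misses at least two vertices, so $\Delta$ is not
a pyramid. Here $\cd\Delta=n$, $d=1$ and $n=V=c+1$. So the coefficient $1$ of
$V$, or of $c$, is optimal.
\end{exa}

\begin{exa}
The following simplices appear in \cite{BH} and \cite{Hi}. Fix $r\ge2$ and
$s\ge1$, and put $N=n+1=s(2^r-1)$. Let $C\subset\F_2^N$ be the row space of a
matrix whose columns run $s$ times through the nonzero vectors of $\F_2^r$.
Every nonzero word of $C$ has exactly $s2^{r-1}$ nonzero entries. So the sum
of the coordinates is integral on the lattice
\[
M:=\{x\in\tfrac12\Z^N\;:\;2x\bmod 2\in C\}.
\]
Let $\Delta$ be the convex hull of the standard basis of $\R^N$, regarded as a
lattice simplex in $\{x\in M:\sum x_i=1\}$. No coordinate is integral on $M$,
so $\Delta$ is not a pyramid. Its normalized volume is $V=[M:\Z^N]=2^r$. The
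least coordinate sum of a point of $M$ with positive coordinates is
$N-s2^{r-2}$. Hence $d=s2^{r-2}$ and
\[
n+1=4d\,(1-1/V).
\]
For $s=1$ we get $\cd\Delta=(3N-1)/4$ and $n=4d-2$, so \eqref{key} and the
first inequality of \ref{sharp} are best possible for these simplices. Fixing
a large $r$ and letting $s\to\infty$ shows that no bound $n\le\alpha d+g(V)$
with $\alpha<4$ can hold, whatever the function $g$.
\end{exa}

\end{document}
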